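# THE MINIMAL ENTROPY MARTINGALE MEASURE FOR JUMP-DIFFUSION MODELS CALIBRATED TO FULL OPTION SMILES

Claude

*Autonomous unpublished manuscript*

We consider a general class of stochastic volatility models with jumps, in which calls of all strikes are quoted at finitely many maturities. We prove that absence of arbitrage is equivalent to the existence of an equivalent calibrated martingale measure. In that case the calibrated measure of minimal entropy exists, and its log-density is the sum of a stochastic integral and of integrable option payoffs. Optimal superhedges and optimal portfolios for exponential utility exist as well. An example shows that the representation of the density can fail when the price is continuous.

*AMS 2020 subject classifications.* 60G44, 60H05, 91G20, 94A17.

*Key words and phrases.* Relative entropy, martingale Schrödinger bridge, semistatic trading, stochastic volatility.

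## 1. Introduction.

This paper determines the structure of the minimal entropy martingale measure (MEMM) in a market where, besides the stock $S$, calls of all strikes are traded at maturities $T_1<\dots<T_N=T$. For a general class of jump-diffusions we show that absence of arbitrage implies that the MEMM calibrated to these options exists and has a density
$$\exp\Big(c+\sum_{i=1}^N g_i(\log S_{T_i})+\int_0^T\phi_t\,dS_t\Big)\tag{1.1}$$
with integrable payoffs $g_i$. This gives a fundamental theorem of asset pricing for such markets, together with superhedging and utility dualities in which the optimal portfolios exist.

Without options, the exponential form of the MEMM is due to Frittelli [10] and Grandits and Rheinländer [12]. Rheinländer and Steiger [18] computed it for stochastic volatility models with correlated jumps. In general that measure does not reproduce quoted option prices. Calibration by entropy minimization goes back to Avellaneda [3]. Henry-Labordère [14] combined it with the martingale constraint and called the minimizer a *martingale Schrödinger bridge*; the $g_i$ are its *potentials*. Their existence is taken for granted in [14] and in Guyon [13]. Zitridis [21] proves the duality formula for diffusions when the problem is feasible, and describes the optimizer if potentials exist.

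The obstacle was identified by Acciaio, Larsson and Schachermayer [1]: outcomes of semistatic strategies need not form a closed space, so the usual arguments break down. The known positive results are in discrete time. Nutz, Wiesel and Zhao [16] obtain (1.1) for two periods and one smile, assuming that a calibrated measure of finite entropy exists. They pose the problem of characterizing this assumption, or merely the existence of a calibrated measure, by absence of arbitrage. Potentials for martingale couplings of two marginals are constructed in [6, 7, 15]. Rásonyi [17] proves a discrete-time fundamental theorem for certain cones of options. We know of no earlier proof of (1.1) in an incomplete continuous-time model with a continuum of strikes.

We settle both questions for models with bounded characteristics and a nondegenerate Brownian component, in which the price can make small jumps in both directions. The intensity of these jumps may be arbitrarily small. Neither a Markov property nor smoothness is required. The smiles must have power tails that become heavier with maturity. Models with unbounded volatility or with one-sided jumps are not covered.

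Section 2 describes the market and collects the results that we quote. The main theorems are stated and proved in Section 3. In Section 4 we turn the no-arbitrage condition into explicit inequalities between call prices, and we give the counterexample for continuous prices. Four technical proofs are deferred to the Appendix.

Deriving a martingale measure from an exponential utility problem is an idea of Rogers [19], and our first-order condition is that of Csiszár [8]. Testing potentials against truncated martingale measures was suggested by [16], and concave majorants are familiar from martingale transport [4]. The new tool is Lemma 3.7, which uses the jumps to turn a measure with small drift into a martingale measure while controlling its marginal densities pointwise.

## 2. Preliminaries and known results.

Let $(\Omega,\mathcal F,\mathbb F,P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. The discounted price $S$ is a positive, locally bounded semimartingale with $S_0=1$. We put $X=\log S$ and $T_0=0$, and write $\phi\cdot S$ for $\int\phi\,dS$. Each $X_{T_i}$, $i\ge1$, is supposed to have a Lebesgue density under $P$. Its density under $Q\ll P$ is denoted by $q_i^Q$, and $I(Q,P)=E_Q[\log dQ/dP]$ is the relative entropy.

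The option quotes are given by probability densities $f_1,\dots,f_N$ with $\int e^xf_i(x)\,dx=1$. A *static portfolio* is an element $g=(g_1,\dots,g_N)$ of the Banach space $\mathbb L=\prod_iL^1(f_i)$. Its payoff and its price are
$$G=\sum_ig_i(X_{T_i}),\qquad \Pi(g)=\sum_i\int g_if_i\,dx .$$
The payoffs of $g^n$, $g'$ are likewise written $G^n$, $G'$. Positions in cash and forwards, $g_i(x)=a_i+b_ie^x$, form a finite-dimensional subspace $\mathbb L_0$.

DEFINITION 2.1. $\mathcal M_b$ is the set of probability measures $Q\ll P$ under which $S$ is a martingale and all ratios $q_i^Q/f_i$ are bounded. $\mathcal M_f$ consists of those $Q\in\mathcal M_b$ with $I(Q,P)<\infty$. We call $Q\in\mathcal M_b$ *calibrated* if $q_i^Q=f_i$ for all $i$.

Note that $E_Q[G]=\Pi(g)$ for $g\in\mathbb L_0$ and $Q\in\mathcal M_b$.

DEFINITION 2.2. An $S$-integrable predictable process $\phi$ is *admissible* if $\phi\cdot S$ is a supermartingale under every $Q\in\mathcal M_b$. An *arbitrage* consists of $g\in\mathbb L$ and an admissible $\phi$ such that $G-\Pi(g)+(\phi\cdot S)_T$ is nonnegative and not a.s. zero.

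Every strategy whose gains are bounded below is admissible, by the first part of the next theorem.

THEOREM 2.3. *Let $L$ be a local martingale on $[0,T]$.*

(i) ([2]) *If $\phi\cdot L$ is bounded below by a martingale, it is a supermartingale.*

(ii) ([20]) *The terminal values of the martingales of the form $\phi\cdot L$ form a closed subspace of $L^1$.*

(iii) ([9], Theorem D) *Suppose that the processes $\phi^n\cdot L$ are bounded below by one integrable random variable, and that $(\phi^n\cdot L)_T\to F$ a.s. Then there is a supermartingale $\phi\cdot L$ with $(\phi\cdot L)_T\ge F$.*

LEMMA 2.4 (Biting lemma, [5]). *Let $(g^n)$ be bounded in $L^1$ of a finite measure. There are a subsequence, $g\in L^1$ and decreasing sets $\Gamma_m$ with measures tending to zero, such that $g^n\to g$ weakly in $L^1$ on the complement of each $\Gamma_m$.*

REMARK 2.5. We shall maximize a dual functional over $\mathbb L$. A bounded sequence in $\mathbb L$ can fail to converge because its negative parts concentrate, because its positive parts concentrate, or because it oscillates. We deal with each possibility by constructing suitable martingale measures, in Lemmas 3.8, 3.9 and 3.11 respectively.

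## 3. A general jump-diffusion model with quoted smiles.

Let $\mathbb F$ be generated by a filtration $\mathbb G$ and a Brownian motion $B$ independent of $\mathcal G_T$. The price follows
$$dS_t=S_{t-}\,dY_t,\qquad dY_t=\eta_t\,dt+\sigma_t\,dB_t+dM_t .\tag{3.1}$$
Throughout this section the following hold for some constants $K>1$ and $r\in(0,1/2]$.

ASSUMPTION 3.1.

1. $\eta$ and $\sigma$ are $\mathbb G$-predictable, $|\eta|\le K$ and $1/K\le\sigma\le K$.
2. $M$ is a $\mathbb G$-martingale with $M_0=0$, $d\langle M\rangle_t\le K\,dt$ and $1/K\le1+\Delta M\le K$.
3. The jump measure $\mu$ of $M$ has a compensator $\nu_t(dz)\,dt$ with $\nu_t(dz)\ge K^{-1}\mathbf 1_{[-r,r]}(z)\,dz$.

ASSUMPTION 3.2. We have $\int f_i\log^+f_i\,dx<\infty$, and there are positive continuous functions $w_i$ such that:

1. $f_i\ge w_i/K$ on $\mathbb R$, and $f_i\le Kw_i$ outside $[-K,K]$.
2. For $x,y\ge0$,
$$\frac{e^{-Ky}}K\le\frac{w_i(x+y)}{w_i(x)}\le Ke^{-(1+1/K)y},\qquad \frac{e^{-Ky}}K\le\frac{w_i(-x-y)}{w_i(-x)}\le Ke^{-y/K}.$$
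3. $w_i(x)/w_{i+1}(x)\to0$ as $|x|\to\infty$, for $i<N$.

REMARK 3.3. The martingale $M$ may have a continuous part and may be correlated with $\sigma$ in any way. The volatility may jump, be rough or depend on the past. In particular, the models of [18], Section 3, are included when they satisfy the bounds above.

Assumption 3.2 allows regularly varying tails for $S_{T_i}$, such as those of Heston smiles [11]. Its entropy condition is necessary for statement (d) below, by Jensen's inequality and the density bound in Lemma 3.6.

THEOREM 3.4. *The following are equivalent.*

(a) *There is no arbitrage.*

(b) $\Pi(g)<\sup_{Q\in\mathcal M_b}E_Q[G]$ *for every $g\in\mathbb L\setminus\mathbb L_0$.*

(c) *There is a calibrated martingale measure equivalent to $P$.*

(d) *$I(\cdot,P)$ has a finite minimum over the calibrated martingale measures, attained at a unique $Q^*$, and*
$$\frac{dQ^*}{dP}=\exp\big(c+G+(\phi\cdot S)_T\big)\tag{3.2}$$
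*with $c\in\mathbb R$ and $g\in\mathbb L$. Here $\phi\cdot S$ is a $Q^*$-martingale, and $E_Q[(\phi\cdot S)_T]\ge0$ for all $Q\in\mathcal M_f$.*

THEOREM 3.5. *Suppose that there is no arbitrage, and let $H$ be a bounded claim.*

(i) *We have*
$$\sup_{Q\text{ calibrated}}E_Q[H]=\min\{\Pi(g):\ g\in\mathbb L,\ G+(\phi\cdot S)_T\ge H\text{ for some admissible }\phi\}.$$

(ii) *The expected utility $E_P[-\exp(H-G+\Pi(g)-(\phi\cdot S)_T)]$ attains its maximum over all $g\in\mathbb L$ and all $\phi$ such that $E_Q[(\phi\cdot S)_T]\le0$ for every calibrated $Q\in\mathcal M_f$.*

### 3.1. *Constructing martingale measures.*

Define $R$ by $dR/dP=\mathcal E(-\int(\eta/\sigma)\,dB)_T$. Under $R$, the process $B^R=B+\int(\eta/\sigma)\,dt$ is a Brownian motion independent of $\mathcal G_T$, the law of $\mathcal G_T$ is unchanged, and $Y$ is a martingale. In this section and in the Appendix, $E$, brackets and martingales refer to $R$ unless another measure is named. Positive constants $c,C$ may change from line to line.

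The variable $\log dR/dP$ has all exponential moments under $P$ and under $R$. Hence $I(Q,P)$ and $I(Q,R)$ are finite together, and $I(Q,P)\le2I(Q,R)+C$.

Put $\alpha=K+1$ and $k(x)=e^{-\alpha|x|}$. Assumption 3.2 gives $w_i(y)\le Ce^{K|x-y|}w_i(x)$. Writing $\star$ for convolution, we obtain
$$k=o(w_i)\text{ at infinity},\qquad k\star f_i\le Cw_i\le Cf_j\quad(j\ge i),\qquad k^2\star k\le Ck.\tag{3.3}$$

Let $\rho_t(z)\le K$ be a predictable density of $\mathbf 1_{[-r,r]}\,dz$ with respect to $\nu_t(dz)$. The random measure $J=\rho\,\mu$ has compensator $\mathbf 1_{[-r,r]}\,dz\,dt$, and we write $\tilde J$ for its compensated version. For predictable square-integrable $W$,
$$\langle W*\tilde J\rangle\le K\int\!\!\int_{-r}^rW^2\,dz\,dt,\qquad \langle W*\tilde J,Y\rangle=\int\!\!\int_{-r}^rzW\,dz\,dt.\tag{3.4}$$

LEMMA 3.6. (i) *Let $\tau$ be a stopping time. Then $E[\sup_{t\ge\tau}e^{\lambda|X_t-X_\tau|}\mid\mathcal F_\tau]\le C_\lambda$ for all $\lambda$. On $\{\tau<T_i\}$ put $h=\sqrt{T_i-\tau}$. Given $\mathcal F_\tau$, the increment $X_{T_i}-X_\tau$ has a strictly positive density $p$ with*
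$$p(y)\le\frac{C\,k(y)^2}{h(1+y^2/h^2)},\qquad p(y)\ge\frac ch\quad\text{for }|y|\le2h.$$

(ii) *Let $0\le W_t(z)\le\ell_t$ be predictable. Under the measure $(W*J)_{T_i}\,dR$, the density of $X_{T_i}$ at $x$ is at most $C\,E\int_0^{T_i}\ell_t\,k(x-X_t)\,dt$.*

(iii) *For $Q\in\mathcal M_b$ we have $E_Q[\sup_t|X_t|]<\infty$ and $E_Q[\sup_{t\le T_i}k(x-X_t)]\le C_Q\,w_i(x)$.*

This lemma is proved in the Appendix. Part (i) gives $q_i^R\le Ck$, so $R\in\mathcal M_f$. It also gives
$$q_j^Q\le C\,k^2\star q_i^Q\quad(j>i)\qquad\text{if }dQ/dR\text{ is }\mathcal F_{T_i}\text{-measurable}.\tag{3.5}$$

The next lemma removes a drift as follows. We kill the paths at a rate proportional to the drift, let each killed path jump against the drift, and then continue it under $R$.

LEMMA 3.7. *Let $Z\ge0$ be a bounded martingale, and write $d\langle Z,Y\rangle_t=a_t\,dt$. There are a continuous decreasing process $D\ge0$ with $D_0=1$ and an increasing process $V$ with $V_0=0$ such that*
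$$\hat Z=DZ+V\quad\text{and}\quad\hat ZS\quad\text{are martingales}.$$
*Moreover $E[\hat Z_T^2]\le CE[Z_T^2]$ and*
$$E[V_T]=E[Z_T(1-D_T)]\le\frac2r\,E\int_0^T|a_t|\,dt.\tag{3.6}$$
*Under $V_{T_i}\,dR$, the density of $X_{T_i}$ is at most $C\gamma_i$, where*
$$\gamma_i(x)=\frac2r\,E\int_0^{T_i}k(x-X_t)D_t|a_t|\,dt=E\Big[Z_T\int_0^{T_i}k(x-X_t)\,(-dD_t)\Big].\tag{3.7}$$

PROOF. The Kunita–Watanabe inequality gives $a_t^2\,dt\le C\,d\langle Z\rangle_t$. In particular, we may take $a=0$ after $Z$ has reached zero. Set
$$D_t=\exp\Big(-\frac2r\int_0^t\frac{|a_s|}{Z_s}\mathbf 1_{\{Z_s>0\}}\,ds\Big),\qquad W_t(z)=\frac2{r^2}D_t|a_t|\mathbf 1_{\{za_t<0\}},\qquad V=W*J.$$
The integral in $D$ is finite before $Z$ reaches zero and constant afterwards, so $D$ is continuous. We have
$$Z_t\,dD_t=-\frac2rD_t|a_t|\,dt=-\int_{-r}^rW_t\,dz\,dt,\qquad\int_{-r}^rzW_t\,dz=-D_ta_t.$$
Therefore $\hat Z=Z_0+\int D\,dZ+W*\tilde J$. By (3.4) this is a square-integrable martingale with the stated bound, and $\langle\hat Z,Y\rangle=0$. As $S$ is square-integrable, $\hat ZS$ is a martingale. Optional projection gives the equalities in (3.6) and (3.7), and Lemma 3.6(ii) gives the density bound. $\square$

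The same construction can be started at a stopping time $\tau$, with all expectations conditioned on $\mathcal F_\tau$. By (3.7) and Lemma 3.6(iii),
$$\gamma_i\le C_Q\,w_i\qquad\text{whenever }Z_T\le2\,dQ/dR\text{ with }Q\in\mathcal M_b.\tag{3.8}$$

The following two consequences are proved in the Appendix. The first says that a martingale measure can nearly avoid a small event at a small cost. The second says that martingale measures can charge any set of positive Lebesgue measure $|\Gamma|$.

LEMMA 3.8. *Let $Q\in\mathcal M_b$ and $Q(\Omega_n)\to1$. For large $n$ there are $Q_n\in\mathcal M_f$ with the following properties.*

(i) *$Q_n\to Q$ in total variation. The density process of $Q_n$ is the sum of a bounded process and an increasing process, both nonnegative.*

(ii) *$q_i^{Q_n}=u_{n,i}+v_{n,i}$ with $0\le u_{n,i}(x)\,dx\le2Q(\Omega_n,X_{T_i}\in dx)$ and $0\le v_{n,i}\le b_{n,i}f_i$. The functions $b_{n,i}\in C_0(\mathbb R)$ are uniformly bounded and tend to zero pointwise.*

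(iii) *If $Q\in\mathcal M_f$, then $I(Q_n,P)\to I(Q,P)$.*

Since the ratios $q_i^{Q_n}/f_i$ are uniformly bounded, (i) implies
$$G\,\frac{dQ_n}{dR}\to G\,\frac{dQ}{dR}\quad\text{in }L^1(R)\qquad\text{for every }g\in\mathbb L.\tag{3.9}$$

LEMMA 3.9. *Fix $i$, an integer $l$ and a Borel set $\Gamma\subset[l,l+1]$ with $|\Gamma|>0$. There are $Q\in\mathcal M_f$ and a function $u\ge0$, vanishing outside $\Gamma$ and of integral $\pi\ge c/(1+e^l)$, such that*
$$q_j^Q\le Ck\quad(j<i),\qquad0\le q_i^Q-u\le Ck,\qquad q_j^Q\le Ck+C\pi k(\cdot-l)\quad(j>i),$$
$$I(Q,P)\le C(1+|l|)^2\big(1+\log(1/|\Gamma|)\big).$$
*The constants do not depend on $l$ or $\Gamma$.*

### 3.2. *The dual problem.*

PROPOSITION 3.10. *Let $H$ be a bounded claim, let $(g^n)$ be bounded in $\mathbb L$, and let $c_n\to c_\infty$ and $0\le\delta_n\to\delta$ in $\mathbb R$. Suppose that*
$$E_Q[H+G^n]\le c_n+\delta_nI(Q,P)\qquad\text{for all }Q\in\mathcal M_f.\tag{3.10}$$
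*Then there are a subsequence and $g\in\mathbb L$ such that:*

(i) *$\lim\Pi(g^n)\le\Pi(g)$, and equality implies $g^n\to g$ weakly in $\mathbb L$.*

(ii) *$E_Q[H+G]\le c_\infty+\delta I(Q,P)$ for all $Q\in\mathcal M_f$. If $\delta=0$, then $E_Q[H+G]\le c_\infty$ for all $Q\in\mathcal M_b$.*

PROOF. *Step 1. The positive parts are uniformly integrable.* Let $\lambda\ge0$ and $\Gamma=\{g_i^n>\lambda\}\cap[l,l+1]$. If $|\Gamma|>0$, insert the measure of Lemma 3.9 into (3.10). Since $k\le Cf_j$, this gives
$$\pi\lambda\le C+CI(Q,P)+C\pi\sum_{j>i}\int|g_j^n(x)|\,k(x-l)\,dx .$$
Thus $\lambda\le\lambda_l+\beta_l\log(1/|\Gamma|)$, where
$$\beta_l=C(1+e^l)(1+|l|)^2,\qquad\lambda_l=\beta_l+C\sum_{j>i}\int|g_j^n(x)|\,k(x-l)\,dx .$$
In other words,
$$\big|\{g_i^n>\lambda_l+s\}\cap[l,l+1]\big|\le e^{-s/\beta_l},\qquad s\ge0.\tag{3.11}$$

For fixed $l$, the numbers $\lambda_l$ are bounded in $n$, so the functions $\exp((g_i^n)^+/2\beta_l)$ are uniformly integrable on $[l,l+1]$. The inequality $xy\le e^x+y\log^+y$ and the entropy condition in Assumption 3.2 show that the functions $(g_i^n)^+f_i$ are uniformly integrable there too.

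For the tails, (3.11) gives $\int_l^{l+1}(g_i^n)^+dx\le\lambda_l+\beta_l$. Since $\sum_lw_j(l)k(x-l)\le Cf_j(x)$, we get for large integers $m$
$$\int_{|x|>m}(g_i^n)^+f_i\,dx\le C\sum_{|l|\ge m}w_i(l)\beta_l+C\|g^n\|\sum_{j>i}\sup_{|l|\ge m}\frac{w_i(l)}{w_j(l)}.$$
By Assumptions 3.2.2 and 3.2.3, this tends to zero as $m\to\infty$, uniformly in $n$.

*Step 2. Proof of* (i). Apply Lemma 2.4 to each component to obtain $g$ and sets $\Gamma_{m,i}$. We may also assume that $\Pi(g^n)$ converges, and that $|g_i^n|f_i\,dx$ converges vaguely to a finite measure $\vartheta_i$. Then
$$\lim_n\Pi(g^n)-\Pi(g)=\lim_m\lim_n\sum_i\int_{\Gamma_{m,i}}g_i^nf_i\,dx.$$
By Step 1 the positive parts contribute nothing, so this quantity is at most zero. If it is zero, the negative parts contribute nothing either. Then $\lim_m\limsup_n\int_{\Gamma_{m,i}}|g_i^n|f_i\,dx=0$, and $g^n\to g$ weakly.

*Step 3. Proof of* (ii). Given $Q\in\mathcal M_f$, apply Lemma 3.8 with $\Omega_m=\{X_{T_i}\notin\Gamma_{m,i}\text{ for all }i\}$. The ratio $u_{m,i}/f_i$ is bounded and vanishes on $\Gamma_{m,i}$. Letting $n\to\infty$ in (3.10) for $Q_m$ therefore gives
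$$E_{Q_m}[H]+\sum_i\int g_iu_{m,i}\,dx-\sum_i\int b_{m,i}\,d\vartheta_i\le c_\infty+\delta I(Q_m,P).$$
As $m\to\infty$, both $\int b_{m,i}\,d\vartheta_i$ and $\int|g_i|v_{m,i}\,dx$ tend to zero by dominated convergence. The first assertion now follows from (3.9) and Lemma 3.8(iii). The second follows from the first and (3.9). $\square$

LEMMA 3.11. *Suppose that $g^n\to0$ weakly in $\mathbb L$, and that $E_Q[G^n]\le\varepsilon_n(1+I(Q,P))$ for all $Q\in\mathcal M_f$, where $\varepsilon_n\to0$. Then $\|g^n\|\to0$.*

PROOF. Fix $i$. It suffices to argue along a subsequence for which $\operatorname{sgn}g_i^n$ has a weak* limit $s$ in $L^\infty(\mathbb R)$. Put $e_n=(\operatorname{sgn}g_i^n-s)/2$, and apply Lemma 3.7 to the martingale with terminal value $Z_T^n=1+e_n(X_{T_i})\in[0,2]$.

For $t<T_i$, the conditional law of $X_{T_i}$ given $\mathcal F_t$ has a density, so $Z_t^n\to1$ a.s. By the Cauchy–Schwarz inequality,
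$$E\int_0^T|a^n_u|\,du\le C\|Z_t^n-Z_0^n\|_{L^2}+C\sqrt{T_i-t}.$$
Letting $n\to\infty$ and then $t\uparrow T_i$, we see from (3.6) that $\hat Z_T^n-Z_T^n\to0$ in $L^1$.

The measures $(\hat Z_T^n/Z_0^n)\,dR$ have uniformly bounded entropies. By (3.8) their marginal densities are at most $Cf_j$. The weakly convergent sequence $(g^n)$ is uniformly integrable, so the hypothesis yields
$$\limsup_nE[Z_T^nG^n]=\limsup_nE[\hat Z_T^nG^n]\le0.$$

Now $E[G^n]\to0$. For $j\ne i$ the pair $(X_{T_i},X_{T_j})$ has a joint density. Hence $E[e_n(X_{T_i})\mid X_{T_j}]\to0$ boundedly a.s., and $E[e_n(X_{T_i})g_j^n(X_{T_j})]\to0$. The remaining term is
$$E[(e_ng_i^n)(X_{T_i})]=\tfrac12E|g_i^n(X_{T_i})|+o(1).$$
So $E|g_i^n(X_{T_i})|\to0$. Since $q_i^R>0$, it follows that $g_i^n\to0$ in measure for $f_i\,dx$. Uniform integrability completes the proof. $\square$

PROPOSITION 3.12. *Assume* (b) *of Theorem* 3.4, *and let $c_0\in\mathbb R$. The portfolios $g$ which satisfy*
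$$E_Q[G]\le\Pi(g)+c_0+I(Q,P)\qquad\text{for all }Q\in\mathcal M_f$$
*lie within a bounded distance of $\mathbb L_0$.*

PROOF. The inequality is unchanged when an element of $\mathbb L_0$ is added to $g$. If the assertion fails, we can therefore translate and rescale to obtain $g^n$ with $\|g^n\|=\operatorname{dist}(g^n,\mathbb L_0)=1$ and
$$E_Q[G^n]\le\Pi(g^n)+\delta_n(c_0+I(Q,P)),\qquad\delta_n\to0.$$
Along a subsequence, Proposition 3.10 gives $g$ with $E_Q[G]\le\lim\Pi(g^n)\le\Pi(g)$ for all $Q\in\mathcal M_b$. By (b), $g\in\mathbb L_0$. Both inequalities are then equalities, so $g^n\to g$ weakly. Lemma 3.11 applies to $g^n-g$ and gives $\|g^n-g\|\to0$. This contradicts $\operatorname{dist}(g^n,\mathbb L_0)=1$. $\square$

PROPOSITION 3.13. *Assume* (b), *let $H$ be bounded, and put $\Psi(g)=\sup_{Q\in\mathcal M_f}(E_Q[H+G]-I(Q,P))$. Then*
$$\min_{Q\text{ calibrated}}\big(I(Q,P)-E_Q[H]\big)=\max_{g\in\mathbb L}\big(\Pi(g)-\Psi(g)\big)<\infty.\tag{3.12}$$
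*The minimizer $Q^*$ is unique. For every maximizer $g$,*
$$dQ^*/dP=\exp\big(c+H+G+(\phi\cdot S)_T\big),\tag{3.13}$$
*where $c\in\mathbb R$ and $\phi$ has the properties stated in Theorem* 3.4(d).

PROOF. *Step 1. A maximizer exists.* Let $\mathsf v\ge-\|H\|_\infty$ be the supremum of $\Pi-\Psi$. By Proposition 3.12 there is a bounded maximizing sequence $(g^n)$. Testing with $Q=R$ shows that $\mathsf v<\infty$. Proposition 3.10, applied along a subsequence with $c_n=\Psi(g^n)$ and $\delta_n=1$, gives $g$ with
$$\Psi(g)\le\lim\Pi(g^n)-\mathsf v\le\Pi(g)-\mathsf v.$$

*Step 2. Duality.* For $h\in\mathbb L^*=\prod_iL^\infty(f_i)$ define
$$\mathcal I(h)=\inf\{I(Q,P)-E_Q[H]:\ Q\in\mathcal M_f,\ q_i^Q=h_if_i\text{ for all }i\}.$$
This is a proper convex function, and its conjugate is $\Psi$.

Let $\mathcal K_\lambda$ be the set of local martingale measures $Q\ll P$ with $I(Q,P)-E_Q[H]\le\lambda$. It is convex and uniformly integrable, and it is closed in $L^1(P)$ because $S$ is locally bounded. So it is weakly compact, and so is its image $\mathcal C_\lambda\subset\mathbb L$ under $Q\mapsto(q_i^Q/f_i)_i$.

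The positive local martingale $S$ is a martingale exactly when $E_Q[S_T]=1$. Hence the infimum defining $\mathcal I$ is attained when it is finite, and
$$\{\mathcal I\le\lambda\}=\Big\{h\in\mathbb L^*\cap\mathcal C_\lambda:\ \int e^xh_Nf_N\,dx=1\Big\}.$$
This set is weak* closed. The Fenchel–Moreau theorem gives $\mathcal I(1,\dots,1)=\mathsf v$, which is (3.12). Uniqueness of $Q^*$ follows from strict convexity.

*Step 3. The density.* Let $Z^*=dQ^*/dP$. By (3.12), $Q^*$ minimizes $I(Q,P)-E_Q[H+G]$ over all of $\mathcal M_f$. For $Q\in\mathcal M_f$, the right derivative of $I((1-s)Q^*+sQ,P)$ at $s=0$ is $E_Q[\log Z^*]-I(Q^*,P)\in[-\infty,\infty)$; see [8]. Put $F=\log Z^*-H-G-c$, with $c$ chosen so that $E_{Q^*}[F]=0$. Then
$$E_Q[F]\ge0\qquad\text{for all }Q\in\mathcal M_f.$$
Taking $Q=R$ shows that $Z^*>0$ a.s.

Let $\mathcal V$ be the span of the variables $\mathbf 1_A(S_t-S_s)$ with $s<t$ and $A\in\mathcal F_s$. Suppose that $\zeta$ is bounded and is orthogonal under $Q^*$ to $\mathcal V$ and to the constants. Then $(1\pm\varepsilon\zeta)\,dQ^*\in\mathcal M_f$ for small $\varepsilon$, so $E_{Q^*}[\zeta F]=0$. As $E_{Q^*}[F]=0$, the Hahn–Banach theorem places $F$ in the $L^1(Q^*)$-closure of $\mathcal V$. By Theorem 2.3(ii), $F$ is the terminal value of a $Q^*$-martingale $\phi\cdot S$. $\square$

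### 3.3. *Arbitrage and superhedging.*

LEMMA 3.14. *Let $F=H+G$ with $H$ bounded and $g\in\mathbb L$. If $E_Q[F]\le0$ for all $Q\in\mathcal M_b$, then $(\phi\cdot S)_T\ge F$ for some admissible $\phi$.*

The proof is in the Appendix.

We next force one extra jump shortly before $T_i$. For $0<\delta\le r$ and $T_{i-1}<t<T_i$ put
$$Z^{(t)}=\frac{J((t,T_i]\times[-\delta,\delta])}{2\delta(T_i-t)},\qquad A_\delta\varphi(x)=\frac1{2\delta}\int_{-\delta}^\delta\varphi(x+\log(1+z))\,dz.$$
By (3.4), (3.5) and Lemma 3.6, the measure $Z^{(t)}dR$ belongs to $\mathcal M_b$, with bounds uniform in $t$. It agrees with $R$ on $\mathcal F_t$. By (3.3), $A_\delta$ is a bounded operator on $L^1(f_i)$. For $s<T_i$, $\Omega'\in\mathcal F_s$ and $\varphi\in L^1(f_i)$ we have
$$\lim_{t\uparrow T_i}E[\mathbf 1_{\Omega'}Z^{(t)}\varphi(X_{T_i})]=E[\mathbf 1_{\Omega'}A_\delta\varphi(X_{T_i})].\tag{3.14}$$
Indeed, by the uniform bounds it suffices to consider bounded Lipschitz $\varphi$. At a jump time $\tau\in(t,T_i]$ we have $E[\varphi(X_{T_i})\mid\mathcal F_\tau]=\varphi(X_\tau)+O(\sqrt{T_i-t})$. Up to this error, the compensation formula turns the left side of (3.14) into the average of $E[\mathbf 1_{\Omega'}A_\delta\varphi(X_u)]$ over $u\in(t,T_i)$. Finally, $X$ is a.s. continuous at $T_i$.

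Write $G_{<i}=\sum_{j<i}g_j(X_{T_j})$.

LEMMA 3.15. *Let $g\in\mathbb L$, and let $\phi$ be admissible with $(\phi\cdot S)_{T_i}\ge G_{<i}+g_i(X_{T_i})$. Then there is a finite concave function $\hat g$ on $(0,\infty)$ with $\hat g(e^x)\ge g_i(x)$ a.e. and $(\phi\cdot S)_{T_i}\ge G_{<i}+\hat g(S_{T_i})$.*

PROOF. The supermartingale property under $Z^{(t)}dR$ and (3.14) give
$$(\phi\cdot S)_s\ge G_{<i}+E[A_\delta g_i(X_{T_i})\mid\mathcal F_s],\qquad T_{i-1}\le s<T_i.$$
Letting $s\uparrow T_i$, we see that the hypothesis remains true with $g_i\vee A_\delta g_i$ in place of $g_i$. Iterate this, using each $\delta=r/n$ infinitely often.

The increasing limit $\bar g$ is still superhedged by $\phi$, and so is finite a.e. It satisfies $A_{r/n}\bar g\le\bar g$ for all $n$, and is therefore locally integrable. Put $\hat g=\bar g\circ\log$. In the variable $s=e^x$, the functions $\delta^{-2}(A_\delta\bar g-\bar g)$ converge to $s^2\hat g''/6$ as distributions. So $\hat g''\le0$, and $\hat g$ has a concave version. $\square$

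PROOF OF THEOREM 3.4. Proposition 3.13 with $H=0$ shows that (b) implies (d). It is immediate that (d) implies (c) and that (c) implies (a).

Assume (a), and suppose that $g\notin\mathbb L_0$ satisfies $E_Q[G]\le\Pi(g)$ on $\mathcal M_b$. Let $i$ be the last index for which $g_i$ is not affine in $e^x$. After subtracting an element of $\mathbb L_0$, we have $g_j=0$ for $j>i$ and $\Pi(g)=0$. Lemmas 3.14 and 3.15 give an admissible $\phi$, which we stop at $T_i$, with
$$(\phi\cdot S)_{T_i}\ge G_{<i}+\hat g(S_{T_i})\ge G.$$
Since $(-g,\phi)$ is not an arbitrage, both inequalities are equalities. In particular $g_i(x)=\hat g(e^x)$ a.e.

Let $\ell\ge\hat g$ be affine. Then $(\phi\cdot S)_t\le G_{<i}+\ell(S_t)$ for $t\in[T_{i-1},T_i]$. Otherwise we could hold $\ell'$ shares on $(t,T_i]$ on the event where this fails, and obtain an arbitrage. By Theorem 2.3(i), $\phi\cdot S$ is therefore also a submartingale on $[T_{i-1},T_i]$ under every $Q\in\mathcal M_b$, and hence a martingale there.

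Comparing $R$ with $Z^{(t)}dR$ gives $E[Z^{(t)}g_i(X_{T_i})]=E[g_i(X_{T_i})]$. By (3.14), $E[(g_i-A_rg_i)(X_{T_i})]=0$. Concavity gives $A_rg_i\le g_i$, so equality holds a.e. This forces $\hat g$ to be affine, contrary to the choice of $i$. Thus (b) holds. $\square$

PROOF OF THEOREM 3.5. (i) Let $\bar\pi$ be the supremum. Every superhedge costs at least $\bar\pi$. Apply (3.12) to the claim $nH$ and divide the maximizer by $n$. We obtain $g^n$ with
$$E_Q[H+G^n]\le\Pi(g^n)+\bar\pi+I(Q,P)/n\qquad\text{for all }Q\in\mathcal M_f.$$
By Proposition 3.12 we may take $(g^n)$ bounded. Proposition 3.10 gives $g$ with $E_Q[H+G]\le\Pi(g)+\bar\pi$ on $\mathcal M_b$. By Lemma 3.14 there is an admissible $\phi$ with $\bar\pi+\Pi(g)-G+(\phi\cdot S)_T\ge H$. This superhedge costs $\bar\pi$.

(ii) Take $Q^*$, $g$ and $\phi$ from Proposition 3.13. Any net gain $F$ in the stated class has $E_{Q^*}[F]\le0$. By Jensen's inequality,
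$$E_P[e^{H-F}]=E_{Q^*}[e^{H-F-\log Z^*}]\ge\exp\big(E_{Q^*}[H]-I(Q^*,P)\big).$$
The strategy $(-g,-\phi)$ belongs to the class, and by (3.13) it attains equality. $\square$

## 4. Calibration in special cases.

### 4.1. *Jumps of bounded intensity.*

Let $C_i(\kappa)=\int(e^x-\kappa)^+f_i\,dx$ be the quoted call prices. For $v>0$, let $\Lambda_i^v$ be lognormal with mean one and log-variance $v(T_i-T_{i-1})$. Put
$$C_i^v(\kappa)=\int E\big[(e^x\Lambda_i^v-\kappa)^+\big]f_{i-1}(x)\,dx,$$
where $f_0\,dx$ stands for the Dirac mass at zero. Thus $C_i^v$ is the previous smile carried forward by the Black–Scholes model.

COROLLARY 4.1. *Let Assumptions* 3.1 *and* 3.2 *hold. Suppose that $\nu_t(\mathbb R)$ is bounded and that $0<\underline v\le d\langle Y^c\rangle_t/dt\le\bar v$.*

(i) *If $C_i(\kappa)>C_i^{\bar v}(\kappa)$ for all $i$ and all $\kappa>0$, then statements* (a)–(d) *of Theorem* 3.4 *hold.*

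(ii) *Statements* (a)–(d) *imply $C_i(\kappa)>C_i^{\underline v}(\kappa)$ for all $i$ and all $\kappa>0$.*

*In particular, for geometric Lévy processes in this class the condition is necessary and sufficient.*

PROOF. (i) Let $E_Q[G]\le\Pi(g)$ on $\mathcal M_b$, with $g_j=0$ for $j>i$. We show by induction on $i$ that $g\in\mathbb L_0$, counting constants as the case $i=0$. By Lemmas 3.14 and 3.15, $E_Q[G_{<i}+\hat g(S_{T_i})]\le\Pi(g)$ on $\mathcal M_b$.

Given $Q\in\mathcal M_b$, define $Q'$ as follows. It equals $Q$ up to $T_{i-1}$. On $(T_{i-1},T_i]$ we change $R$ by setting the jump intensity to zero and giving $B^R$ the bounded drift $\sigma_t^{-1}\int z\,\nu_t(dz)$. After $T_i$ we follow $R$. Given $\mathcal F_{T_{i-1}}\vee\mathcal G_T$, the increment of $X$ over the middle period is Gaussian, with variance bounded above and below. Its mean has bounded exponential moments of every order given $\mathcal F_{T_{i-1}}$. So its density given $\mathcal F_{T_{i-1}}$ is at most $Ck^2$, and $Q'\in\mathcal M_b$.

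On that period $S$ is a continuous $Q'$-martingale with squared volatility at most $\bar v$. A time change and Jensen's inequality give
$$E_{Q'}[\hat g(S_{T_i})\mid\mathcal F_{T_{i-1}}]\ge\tilde g(X_{T_{i-1}}),\qquad\tilde g(x)=E[\hat g(e^x\Lambda_i^{\bar v})].$$
Moreover,
$$\int\tilde gf_{i-1}\,dx-\int\hat g(e^x)f_i\,dx=\int(C_i-C_i^{\bar v})\,d(-\hat g')\ge0,$$
and the inequality is strict unless $\hat g$ is affine.

Form $g'$ from $g$ by deleting $g_i$ and adding $\tilde g$ to $g_{i-1}$. Then $g'\in\mathbb L$ and $E_Q[G']\le\Pi(g)\le\Pi(g')$ on $\mathcal M_b$. By induction $g'\in\mathbb L_0$, so $\Pi(g)=\Pi(g')$. Hence $\hat g$ is affine and $g_i(x)=\hat g(e^x)$ a.e., which gives $g\in\mathbb L_0$.

(ii) Sell the call with strike $\kappa$ and maturity $T_i$, and buy the claim which pays at $T_{i-1}$ its Black–Scholes value for variance $\underline v$. By Itô's formula and convexity, that value is a submartingale under every $Q\in\mathcal M_b$. So $E_Q[G]\le0$, and (b) gives $\Pi(g)=C_i^{\underline v}(\kappa)-C_i(\kappa)<0$. $\square$

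### 4.2. *Orthogonal volatility without price jumps.*

When the price is continuous, potentials need not exist even if the calibrated MEMM is very regular. Let $\zeta$ be a standard exponential time independent of $B$, and let $\mathbb F$ be generated by $B$ and $\mathbf 1_{\{\zeta\le t\}}$. Consider $dS=S\sigma\,dB$, where $\sigma$ switches at $\zeta$ from $\sigma_1>0$ to a different value $\sigma_2>0$. We take $N=1$ and drop Assumptions 3.1 and 3.2.

PROPOSITION 4.2. *There is a martingale measure $Q^*$, with $\log dQ^*/dP$ bounded, which minimizes $I(\cdot,P)$ among the martingale measures with the same law of $S_T$. It has no representation* (3.2) *with $G\in L^1(Q^*)$ and $\phi\cdot S$ a $Q^*$-martingale.*

PROOF. *Step 1. A limit of semistatic payoffs.* Let $P^j_s$ be the semigroup of $X^j_s=\sigma_jB_s-\sigma_j^2s/2$, and put $\Delta_s=P^2_s-P^1_s$. The operator $P_s^j$ multiplies $e^{\mathrm i\omega x}$ by $\exp(-\sigma_j^2s(\omega^2+\mathrm i\omega)/2)$. Hence $|\Delta_se^{\mathrm i\omega\cdot}|\le Cs\omega^2e^{-cs\omega^2}$ for $\omega\ge1$.

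Let $g^n(x)=\sum_{l=1}^n\cos(2^lx)$. Then $\Delta_sg^n(x)$ converges boundedly to a function $v(s,x)$. By Itô's formula,
$$\mathbf 1_{\{\zeta<T\}}\Delta_{T-\zeta}\,g^n(X_\zeta)=g^n(X_T)-P^1_Tg^n(0)-(\phi^n\cdot S)_T$$
with bounded $\phi^n\cdot S$. The left side converges boundedly to $F=\mathbf 1_{\{\zeta<T\}}v(T-\zeta,X_\zeta)$. So for martingale measures $Q\ll P$, the number $E_Q[F]$ depends only on the law of $S_T$.

*Step 2. The measure $Q^*$.* In the filtration of $B$, solve
$$y_t=E_P\Big[\int_t^T(\lambda_s-1)\,ds\,\Big|\,\mathcal F^B_t\Big],\qquad\lambda_s=\exp\big(v(T-s,X^1_s)-y_s\big).$$
With $y_s\vee(-T)$ in place of $y_s$, this backward equation has a bounded Lipschitz driver. Its solution is bounded and at least $-T$, so it solves the original equation.

Let $Q^*$ be the martingale measure which changes the intensity of $\zeta$ to $\lambda$. Then $\log dQ^*/dP=F-m_{\zeta\wedge T}$, where $m_t=y_t+\int_0^t(\lambda_s-1)\,ds$ is a bounded Brownian martingale. Thus $m$ is a constant plus a stochastic integral of $S$. By Step 1, any martingale measure $Q$ with the same law of $S_T$ satisfies $I(Q,P)=I(Q,Q^*)+I(Q^*,P)$. So $Q^*$ is the minimizer.

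*Step 3. There is no potential.* Suppose that (3.2) holds. Then $E_Q[F-g(X_T)]$ is the same for all martingale measures $Q$ with bounded density. Let $0\le\ell\le1/T$ be a Borel function. Take for $Q$ the measure under which $B$ is a Brownian motion and, given $B$, $\zeta$ has density $\ell(t,X^1_t)$ on $[0,T]$. Comparing with $\ell=0$ gives
$$E_P\int_0^T\ell(t,X_t^1)\big(v(T-t,X_t^1)-\Delta_{T-t}\,g(X_t^1)\big)\,dt=0.$$
Hence $\Delta_sg=v(s,\cdot)$ a.e., for a.e. $s$. Choose such times $s_l$ with $4^ls_l\to1$. Integrate this identity against $\varphi(x)\exp(-\mathrm i2^lx)$, where $\varphi(x)=e^{-\kappa x^2}$ and $\kappa$ is so large that $\int|g|\sqrt\varphi\,dx<\infty$.

The term with $P^j$ on the left side equals
$$\int g(x)e^{-\mathrm i2^lx}\,E_P\big[\varphi(x-X^j_{s_l})\exp(\mathrm i2^lX^j_{s_l})\big]\,dx.$$
The expectation converges to $e^{-\sigma_j^2/2}\varphi(x)$ and is eventually dominated by $C\sqrt{\varphi(x)}$. So the left side tends to zero by the Riemann–Lebesgue lemma. On the right side only the frequency $2^l$ contributes in the limit, which equals $\frac12(e^{-\sigma_2^2/2}-e^{-\sigma_1^2/2})\int\varphi\,dx\neq0$. This is a contradiction. $\square$

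## APPENDIX

PROOF OF LEMMA 3.6. (i) The moment bound follows from Itô's formula and Doob's inequality, since $X$ has bounded characteristics and bounded jumps.

Given $\mathcal F_\tau\vee\mathcal G_T$, the increment is Gaussian. Its variance lies between $h^2/K^2$ and $K^2h^2$, and its mean is
$$\Xi=\log\frac{\mathcal E(M)_{T_i}}{\mathcal E(M)_\tau}-\frac12\int_\tau^{T_i}\sigma_t^2\,dt.$$
Itô's formula gives $E[\cosh(8\alpha\Xi)-1\mid\mathcal F_\tau]\le Ch^2$. Hence
$$R(|\Xi|>|y|/2\mid\mathcal F_\tau)\le C(1+y^2/h^2)^{-1}k(y)^2.$$
The upper bound follows from $p(y)\le Ch^{-1}\big(e^{-cy^2/h^2}+R(|\Xi|>|y|/2\mid\mathcal F_\tau)\big)$. The lower bound holds because $|\Xi|\le Ch$ with conditional probability at least $1/2$.

(ii) Let $\bar p_h$ be the upper bound in (i). Apply (i) at the jump times and use the compensation formula. With $h=\sqrt{T_i-t}$, the density is at most
$$E\int_0^{T_i}\ell_t\int_{-r}^r\bar p_h(x-X_t-\log(1+z))\,dz\,dt.$$
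The inner integral is at most $Ck(x-X_t)\int(\bar p_h/k)\,dy\le Ck(x-X_t)$.

(iii) For large $x$, Doob's inequality for the submartingale $(S-e^{x-1})^+$ gives
$$Q\Big(\sup_{t\le T_i}X_t\ge x\Big)\le C_Q\,e^{-x}\int_{x-1}^\infty e^yf_i(y)\,dy\le C_Q\,w_i(x).$$
Puts give $Q(\inf_{t\le T_i}X_t\le-x)\le C_Qw_i(-x)$ in the same way. Thus $E_Q[\sup|X|]<\infty$, and $X$ visits $[l,l+1]$ by time $T_i$ with probability at most $C_Qw_i(l)$. It remains to use $\sum_lk(x-l)w_i(l)\le Cw_i(x)$. $\square$

PROOF OF LEMMA 3.8. Let $Z$ be the density process of $Q$ with respect to $R$. Shrinking $\Omega_n$, we may assume that $Z_T\le n$ and $\sup|X|\le n$ on $\Omega_n$. Put $\varepsilon_n=Q(\Omega_n^c)$, and consider $n$ with $\varepsilon_n\le1/2$. Apply Lemma 3.7 to the martingale $Z^n$ with $Z^n_T=Z_T\mathbf 1_{\Omega_n}$, and set $dQ_n=\hat Z_T^n\,dR/(1-\varepsilon_n)$.

*Step 1. Proof of* (i) *and* (ii). The jumps of $Y$ are bounded, so
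$$Y-X=\tfrac12\langle Y^c\rangle+\sum(\Delta Y-\log(1+\Delta Y))\ge c[Y].$$
Since $Y$ is a local $Q$-martingale and $E_Q[\sup|X|]<\infty$, localization gives $E_Q[[Y]_T]<\infty$. For bounded predictable $\theta$ we therefore have
$$E\int_0^T\theta_ta_t^n\,dt=E[Z_T^n(\theta\cdot Y)_T]=-E[(Z_T-Z_T^n)(\theta\cdot Y)_T].\tag{A.1}$$
Taking $\theta=\operatorname{sgn}a^n$ yields
$$E\int_0^T|a_t^n|\,dt\le\big(\varepsilon_nE_Q[[Y]_T]\big)^{1/2}\to0.\tag{A.2}$$
By (3.6), $E[V_T^n]\to0$, and (i) follows.

Let $u_{n,i}$ and $v_{n,i}$ be the contributions of $D^nZ^n$ and $V^n$ to $q_i^{Q_n}$, and put $b_{n,i}=C\gamma_i^n/w_i$. These functions are continuous, and they are uniformly bounded by (3.8). By (3.7), $\gamma_i^n\le E[V_T^n]$ and $\gamma_i^n\le e^{\alpha n}k$. This proves (ii).

*Step 2. An entropy inequality.* Let $U$ be $Z^n$ or $Z-Z^n$, and write $a$ for $a^n$ or $-a^n$ respectively. Assume $Q\in\mathcal M_f$. We claim that for every stopping time $\tau\le T$,
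$$E\int_\tau^T|a_t|\log^+\frac{|a_t|}{U_t}\,dt\le C\,E\Big[U_T\log\frac{U_T}{U_\tau}\Big]+C\,E\int_0^T|a_t|\,dt.\tag{A.3}$$
Take $\theta=K^{-1}\operatorname{sgn}(a)\min(\log^+(|a|/U_-),m)\mathbf 1_{(\tau,T]}$. Since $|\Delta Y|\le K$, the process
$$L=\exp\Big(\theta\cdot Y-C\int e^{K|\theta|}\mathbf 1_{\{\theta\ne0\}}\,dt\Big)$$
is a supermartingale with $L_\tau=1$. The inequality $\log x\le x-1$ gives $E[U_T\log L_T]\le E[U_T\log(U_T/U_\tau)]$. Now use (A.1) and the bound $U_-e^{K|\theta|}\mathbf 1_{\{\theta\ne0\}}\le|a|$, and let $m\to\infty$. This proves (A.3).

*Step 3. Proof of* (iii). Write $\Phi(x)=x\log^+x$. Let $\tau_n=\inf\{t:Z_t^n<Z_t/2\}\wedge T$, so that $Q(\tau_n<T)\le2\varepsilon_n$. Before $\tau_n$ we have $Z^n\ge Z-Z^n$. Apply (A.3) to $Z-Z^n$ from time zero, and to $Z^n$ from time $\tau_n$. The first entropy term is
$$E[Z_T\log Z_T;\Omega_n^c]-\varepsilon_n\log\varepsilon_n.$$
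Since $-x\log x\le\sqrt x$, the second is at most $E[\Phi(Z_T);\tau_n<T]+\sqrt{2\varepsilon_n}$. Both tend to zero. Together with (A.2) this gives
$$E\int_0^T|a_t^n|\log^+(|a_t^n|/Z_t^n)\,dt\to0.$$
Since $\Phi(Z^n)$ is a submartingale, we also have
$$\frac2rE\int_0^TD_t^n|a_t^n|\log^+Z_t^n\,dt=E\int_0^T\Phi(Z_t^n)\,(-dD_t^n)\le E[\Phi(Z_T^n)(1-D_T^n)].$$
The right side tends to zero by (3.6) and dominated convergence. These two limits and (A.2) show that $E[(\Phi(W^n)*J)_T]\to0$, where $V^n=W^n*J$ as in the proof of Lemma 3.7.

The total mass $\Theta$ of $J$ has all moments. Jensen's inequality gives $V_T^n\log^+(V_T^n/\Theta)\le(\Phi(W^n)*J)_T$. Hence
$$\Phi(V_T^n)\le2(\Phi(W^n)*J)_T+\Phi(V_T^n\wedge\Theta^2),$$
and $E[\Phi(V_T^n)]\to0$. As $\hat Z_T^n\le Z_T+V_T^n$, the variables $\Phi(\hat Z_T^n)$ are uniformly integrable. By Young's inequality, so are the variables $\hat Z_T^n\log dR/dP$. Now (iii) follows from (i). $\square$

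PROOF OF LEMMA 3.9. Shortly before $T_i$ we use extra jumps to bring $X$ close to $\Gamma$. We then condition on $X_{T_i}\in\Gamma$ and apply Lemma 3.7.

Let $L$ be a large constant, independent of $l$ and $\Gamma$, and put
$$m=L(1+|l|),\qquad\varepsilon=|\Gamma|e^{-Lm},\qquad t_0=T_i-2\varepsilon^2,\qquad t_1=T_i-\varepsilon^2 .$$
In Steps 1 and 2 the constants $c,C$ do not depend on $L$. By the pigeonhole principle there is an interval $O=[y-\varepsilon,y+\varepsilon]$ with $y\in[l,l+1]$ and $|\Gamma\cap O|\ge\varepsilon|\Gamma|$.

*Step 1. Reaching $O$.* Fix $b$ with $R(\sup|X|\le b)\ge1/2$. On $\{|X_{t_0}|>b\}$ put $\tau=t_0$. Otherwise let
$$U=(-b-1,\,y+1)\ \text{ if }X_{t_0}\le y,\qquad U=(y-1,\,b+1)\ \text{ if }X_{t_0}>y.$$
Let $\tau'$ be the first time from $t_0$ on at which $X\in O$ or $X\notin U$, and put $\tau=\tau'\wedge t_1$.

Put $d(x)=\min(|e^{y-x}-1|,r/2)$. Let $\psi(x,\cdot)$ be the uniform density on $\{z:(1-\varepsilon)d(x)\le|z|\le d(x)\}$. Then $\psi\le\varepsilon^{-2}$ for $|x-y|\ge\varepsilon$. Define $Q^1$ by the density process
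$$Z^1=\mathcal E\big(m\varepsilon^{-2}\mathbf 1_{(t_0,\tau]}\,\psi(X_-,z)*\tilde J\big).$$
This adds jumps with law $\psi$ at rate $m\varepsilon^{-2}$ on $(t_0,\tau]$. Since $\psi$ is symmetric and $Z^1$ has all moments, $S$ is a $Q^1$-martingale. The inequality $(1+x)\log(1+x)-x\le x\log(1+x)$ gives
$$I(Q^1,R)\le m\log(1+Km\varepsilon^{-4}).\tag{A.4}$$

We now work under $Q^1$, conditionally on $\mathcal F_{t_0}$ and on $\{|X_{t_0}|\le b\}$. There $|X|\le|l|+C$ on $[t_0,\tau]$. We estimate the probabilities of two exceptional events.

The first is $\{\tau'>t_1\}$. If $d<r/2$, an extra jump lands in $O$ with probability at least $1/2$. If $d=r/2$, the $\psi$-average of $\sqrt{1+z}$ is at most $1-c$. In both cases an extra jump multiplies $\sqrt{S_t}\,\mathbf 1_{\{t<\tau'\}}$ on average by at most $1-c$. The original characteristics contribute a nonpositive drift, by concavity. So
$$e^{cm(t-t_0)/\varepsilon^2}\sqrt{S_t}\,\mathbf 1_{\{t<\tau'\}}$$
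is a supermartingale on $[t_0,t_1]$, and the event has probability at most $Ce^{|l|/2-cm}$.

The second is that $X$ leaves $U$ at time $\tau$ through the endpoint $y\pm1$. Put $\xi=e^{X-y}$. Let $\chi=((\xi-1)^+)^3$ if $X_{t_0}\le y$, and $\chi=((1-\xi)^+)^3$ otherwise. Then $\chi_{t_0}=0$, and $\chi_\tau\ge c$ on the event. The extra jumps of $\xi$ are symmetric and of size at most $|\xi-1|$, so each raises $\chi$ on average by at most $3\chi$. The original characteristics contribute a drift of at most $Ce^{3|l|}$. By Gronwall's lemma the event has probability at most $C\varepsilon^2e^{3|l|+3m}$.

For large $L$ the two probabilities sum to at most $e^{-\alpha|l|}/L$. Put $\Omega_1=\{X_\tau\in O\}$. If $X_{t_0}\le y$, optional stopping gives
$$e^{-b}\le e^{-b-1}+e^{y+1}Q^1(\Omega_1\mid\mathcal F_{t_0})+C/L.$$
If $X_{t_0}>y$, it shows that $X$ leaves through $b+1$ with probability at most $1/e$. Outside $\Omega_1$ and the exceptional events we have $|X_\tau|\le C$. Including now the event $\{|X_{t_0}|>b\}$, we obtain
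$$Q^1(\Omega_1)\ge\frac c{1+e^l},\qquad E_{Q^1}[e^{\alpha|X_\tau|};\Omega_1^c]\le C.\tag{A.5}$$

*Step 2. Reaching $\Gamma$.* On $\Omega_1$, Lemma 3.6(i) gives $R(X_{T_i}\in\Gamma\cap O\mid\mathcal F_\tau)\ge c|\Gamma|$. On that event, apply Lemma 3.7 from time $\tau$ to
$$Z_T=\frac{\mathbf 1_{\Gamma\cap O}(X_{T_i})}{R(X_{T_i}\in\Gamma\cap O\mid\mathcal F_\tau)}\le\frac C{|\Gamma|}.$$
Here $a=0$ after $T_i$, and the Cauchy–Schwarz inequality gives
$$E\Big[\int_\tau^{T_i}|a_t|e^{\alpha|X_t|}\,dt\,\Big|\,\mathcal F_\tau\Big]\le C\varepsilon|\Gamma|^{-1/2}e^{\alpha|l|}\le\frac r4$$
for large $L$. So the conditional mass of $V_T$ is at most $1/2$, and the conditional version of $\gamma_i$ is at most $k$. Define
$$\frac{dQ}{dR}=Z^1_\tau\Big(\mathbf 1_{\Omega_1}\hat Z_T+\mathbf 1_{\Omega_1^c}\frac{J((t_1,T_i]\times[-r,r])}{2r\varepsilon^2}\Big).$$
This density is square-integrable and $\mathcal F_{T_i}$-measurable. By Lemma 3.7 and (3.4), $S$ is a $Q$-martingale.

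*Step 3. The bounds.* Let $u$ be the density of $X_{T_i}$ under $Z_\tau^1\mathbf 1_{\Omega_1}D_TZ_T\,dR$. It is bounded by Lemma 3.6(i), it vanishes outside $\Gamma$, and its integral is at least $Q^1(\Omega_1)/2$.

The contribution of $V$ to $q_i^Q$ is at most $Ck$ by Step 2. So is the contribution of $\Omega_1^c$, by Lemma 3.6 and (A.5). The bounds for $j<i$ hold because $Q=R$ on $\mathcal F_{t_0}$, and those for $j>i$ follow from (3.5).

Finally, the second factor in $dQ/dR$ has conditional second moment at most $C\varepsilon^{-2}$ given $\mathcal F_\tau$. It therefore adds at most $\log(C\varepsilon^{-2})$ to (A.4), and the entropy bound follows. $\square$

PROOF OF LEMMA 3.14. Let $\mathcal V$ be as in the proof of Proposition 3.13. The polar of $\mathcal V-L^1_+(R)$ consists of the nonnegative multiples of bounded martingale densities, and these densities define measures in $\mathcal M_b$. By the bipolar theorem there are elementary strategies $\phi^n$ and variables $F_n\le(\phi^n\cdot S)_T$ with $F_n\to F$ in $L^1(R)$. Along a subsequence, the convergence is a.s. and $|F_n|\le\zeta\in L^1(R)$. Then $(\phi^n\cdot S)_t\ge-\zeta_t$, where $\zeta_t=E[\zeta\mid\mathcal F_t]$.

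Put $\tau_0=0$ and $\tau_m=\inf\{t:\zeta_t>m\}\wedge T$. By Komlós' theorem we may pass to convex combinations such that $(\phi^n\cdot S)_{\tau_m}$ has a finite a.s. limit $L_m$ for every $m$. On $(\tau_{m-1},\tau_m]$, divide the strategies by $1+\sup_n|(\phi^n\cdot S)_{\tau_{m-1}}|$. Their gains on this interval are then bounded below by $-(1+m+\zeta_{\tau_m})$.

Apply Theorem 2.3(iii) on each interval, undo the division and concatenate. As $\tau_m=T$ eventually, we obtain an $S$-integrable $\phi$ with $(\phi\cdot S)_{\tau_m}\ge L_m\ge-\zeta_{\tau_m}$ and $(\phi\cdot S)_T\ge F$. The supermartingale property on each interval gives $(\phi\cdot S)_t\ge-\zeta_t$ for all $t$. By Theorem 2.3(i), $\phi\cdot S$ is an $R$-supermartingale, so $(\phi\cdot S)_t\ge-E[|F|\mid\mathcal F_t]$.

Now let $Q\in\mathcal M_b$ have density process $Z$, and take $Q_n$ from Lemma 3.8 with $\Omega_n=\Omega$. Let $Z^n$ denote the density process of $Q_n'=(1-1/n)Q_n+R/n$. By Lemma 3.8(i), $Z^n_t\le C_nZ^n_T$. Therefore $(\phi\cdot S)_t\ge-C_nE_{Q_n'}[|F|\mid\mathcal F_t]$, and $\phi\cdot S$ is a $Q_n'$-supermartingale. In particular,
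$$Z_t^n(\phi\cdot S)_t\ge E[Z_T^nF\mid\mathcal F_t].$$
By (3.9) this inequality passes to the limit, and $(\phi\cdot S)_t\ge E_Q[F\mid\mathcal F_t]$ holds $Q$-a.s. Theorem 2.3(i) shows that $\phi\cdot S$ is a $Q$-supermartingale. $\square$
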